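\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hb}{\overline H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of quasiconvex viscous homogenization]{A short proof of stochastic homogenization for quasiconvex viscous Hamilton--Jacobi equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yilmaz proved that $u_t=\eps a(x/\eps)u_{xx}+G(u_x)+\beta V(x/\eps)$ homogenizes when $G$ is strictly quasiconvex and the stationary ergodic medium $(a,V)$ satisfies the scaled hill condition. We give a short proof of the full theorem, including the description of the effective Hamiltonian. To bound the solution at a point, we solve two scalar initial value problems starting at that point. Their primitives are classical barriers, and they give locally uniform convergence for all slopes at once. The proof uses only basic ODE theory, Birkhoff's theorem and the definition of a viscosity solution. It needs no gradient estimate, and $a$ and $V$ need only be continuous.
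\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $(\Omega,\mathcal F,\mathbb P)$ carry a jointly measurable, measure-preserving, ergodic group $(\tau_x)_{x\in\R}$. A measurable function $b(x,\omega)$ is \emph{stationary} if $b(x,\omega)=b(0,\tau_x\omega)$. We usually omit $\omega$. Fix $\beta>0$ and consider
\begin{equation}\label{HJ}
u_t=\eps\,a(x/\eps)\,u_{xx}+G(u_x)+\beta V(x/\eps),\qquad t>0,\ x\in\R,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] $G:\R\to[0,\infty)$ is locally Lipschitz, $G(0)=0$, and $G(p)\to\infty$ as $|p|\to\infty$. The branch $G_1=G|_{(-\infty,0]}$ is strictly decreasing and $G_2=G|_{[0,\infty)}$ is strictly increasing.
\item[(A2)] $a:\R\times\Omega\to(0,1]$ and $V:\R\times\Omega\to[0,1]$ are stationary and continuous in $x$. Almost surely, $\inf_x V=0$ and $\sup_x V=1$.
\item[(A3)] (Scaled hill condition.) For all $h\in(0,1)$ and $C>0$, there is almost surely a compact interval $I$ with $V\ge h$ on $I$ and $\int_I dx/a\ge C$.
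\end{itemize}
A \emph{solution} of \eqref{HJ} means a viscosity solution that is uniformly continuous on $[0,\infty)\times\R$. Thus, if $u-\varphi$ has a local maximum (minimum) at a point with $t>0$, and $\varphi$ is $C^2$ near that point, then $\varphi$ satisfies \eqref{HJ} there with $\le$ (with $\ge$). For a $C^1$ function $f$ of one variable, put
\[
\cL f=af'+G(f)+\beta V .
\]

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}.

\textup{(a)} For every $\lambda\ge\beta$ and $\omega$, the equation $\cL f=\lambda$ on $\R$ has exactly one bounded solution $f_1^\lambda\le0$ and exactly one bounded solution $f_2^\lambda\ge0$. They are stationary. With $\theta_i(\lambda)=\E f_i^\lambda(0)$,
\[
\lambda-\beta\le G(f_i^\lambda)\le\lambda,\qquad \lambda-\beta<G(\theta_i(\lambda))<\lambda .
\]
The functions $-\theta_1$ and $\theta_2$ are continuous, strictly increasing and unbounded on $[\beta,\infty)$, and their inverses are locally Lipschitz. Hence
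\[
\Hb(\theta)=\begin{cases}
\theta_1^{-1}(\theta),&\theta\le\theta_1(\beta),\\
\beta,&\theta_1(\beta)<\theta<\theta_2(\beta),\\
\theta_2^{-1}(\theta),&\theta\ge\theta_2(\beta)
\end{cases}
\]
is locally Lipschitz, coercive, and strictly monotone on each side of its flat piece.

\textup{(b)} There is an event $\Omega_0$ of probability one with the following property. For all $\omega\in\Omega_0$, $\theta\in\R$ and $\delta>0$ there is $C$ such that, for every $\eps>0$, every solution $u^\eps$ of \eqref{HJ} with $u^\eps(0,x)=\theta x$ satisfies
\begin{equation}\label{goal}
|u^\eps(t,x)-\theta x-t\Hb(\theta)|\le\delta(t+|x|)+C\eps\qquad(t\ge0,\ x\in\R).
\end{equation}
In particular, as $\eps\to0$, $u^\eps$ converges locally uniformly to $\theta x+t\Hb(\theta)$, which is the unique solution of $\bar u_t=\Hb(\bar u_x)$ with initial datum $\theta x$.
\end{theorem}

\begin{theorem}\label{general}
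Assume \textup{(A1)--(A3)} and let $\omega\in\Omega_0$. If $u^\eps$ are solutions of \eqref{HJ} with a common uniformly continuous initial datum $u_0$, then $u^\eps$ converges locally uniformly on $[0,\infty)\times\R$ to the unique solution of $\bar u_t=\Hb(\bar u_x)$ with initial datum $u_0$.
\end{theorem}

Theorem \ref{main} contains the main theorem of Yilmaz \cite[Theorem 2.4]{Y}, together with Theorems 2.1 and 2.2 there, which define $\Hb$. The functions $F_i^\lambda$ of \cite{Y} are $\int_0^x f_i^\lambda$. Theorem \ref{general} contains \cite[Corollary 2.5]{Y}.

In \cite{Y} it is also assumed that $\sqrt a$ is Lipschitz, that $V$ is uniformly continuous, that solutions exist and are unique, and that solutions with linear data are Lipschitz in $x$ uniformly in $t$. We use none of these assumptions. Our statements apply to every solution that exists.

\subsection{Previous results and proofs}
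The hill condition comes from \cite{YZ,KYZ}, and the approach by sub- and supersolutions from Davini and Kosygina \cite{DK22}. After \cite{Y}, Davini \cite{D1} gave a proof for superlinear quasiconvex $G$ that allows $a$ to vanish. Davini, Kosygina and Yilmaz \cite{DKY} treated nonconvex $G$ under a hill and valley condition, using \cite{Y} as a base case. The most general results for $a>0$ are those of Davini \cite{D2} and Kosygina and Yilmaz \cite{KY}. They need neither quasiconvexity nor hills, and accordingly say less about the shape of $\Hb$.

After constructing stationary solutions of the corrector equation, the proofs in \cite{Y,D1,DKY,D2,KY} all go through the following steps, directly or by citation.
\begin{enumerate}
\item Find $\lim u^\eps(1,0)$ when $\theta$ is the expectation of a stationary solution, by perturbing the corrector.
\item Find this limit on flat pieces, by joining two stationary solutions with an interpolation or a bridge.
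\item Upgrade convergence at $(1,0)$ to locally uniform convergence, using equicontinuity, Egorov's theorem and the ergodic theorem (see \cite[Lemma 4.1]{DK17}).
\item Make the null set independent of $\theta$, using a gradient bound and stability in $\theta$.
\end{enumerate}
They also invoke a comparison theorem for second-order viscosity solutions.

\subsection{What is new}
We replace these four steps by one construction, Proposition \ref{barriers}. For $\lambda>\beta$, the solution of $\cL f=\lambda$ with $f(z)=0$ is attracted to $f_2^\lambda$ on the right and to $f_1^\lambda$ on the left. Its primitive is therefore already a $C^2$, $\vee$-shaped upper barrier with vertex at $z$, and nothing has to be joined. Starting instead from a large value at $z$ gives a $\wedge$-shaped lower barrier.

The vertex $z$ is arbitrary, so step (3) disappears. The slopes of the barriers lie strictly on either side of $\theta$, so rational $\lambda$ serve all real $\theta$, and both step (4) and the perturbation in step (1) disappear. The barriers are admissible test functions, so no second-order comparison theorem is needed. Finally, all the estimates on $f_i^\lambda$ and $\theta_i$ come from one elementary inequality, Lemma \ref{forget}. Sections \ref{s:ode}--\ref{s:proof} are the whole proof of Theorem \ref{main}. We do not reprove the degenerate or non-quasiconvex results mentioned above.

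Several ideas are borrowed. The construction of $f_2^\lambda$ by sending the initial point to $-\infty$ is from \cite{Y}. That a concave subsolution can turn on a hill is from \cite[Proposition 4.1]{DK22}. Pieces of ODE trajectories serve as bridges in \cite{KY}; see also \cite{D2}. Comparison with cone-like solutions is familiar from the metric problem \cite{AS}. Section \ref{s:general} uses Evans's perturbed test functions \cite{E} and the half-relaxed limits of Barles and Perthame \cite{BP}.

\section{The ODE: proof of Theorem \ref{main}(a)}\label{s:ode}

We use two elementary facts.

\emph{Crossing rule.} Let $f'=\Phi(x,f)$, where $\Phi$ is continuous, and locally Lipschitz in $f$ locally uniformly in $x$. If $\Phi(x,p)\le0$ for all $x$, we call $p$ a \emph{downward level}. By Gr\"onwall's inequality, $f(z)\le p$ then implies $f\le p$ to the right of $z$, and $f(z)\ge p$ implies $f\ge p$ to the left of $z$. For an \emph{upward level}, where $\Phi(x,p)\ge0$ for all $x$, the same holds with the inequalities reversed.

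\emph{Reflection.} Replace $a(x),V(x),G(p),\tau_x,f(x),\theta$ by $a(-x),V(-x),G(-p),\tau_{-x},-f(-x),-\theta$. This preserves the assumptions and turns $(\cL f)(x)$ into $(\cL f)(-x)$. It exchanges left with right and the index $1$ with the index $2$.

\begin{lemma}\label{forget}
For $M,\delta>0$ there are $\eta,R>0$, depending only on $G,M,\delta$, with the following property. If $f,g:[z,\infty)\to[0,M]$ are $C^1$ and $\cL f\le\cL g+\eta$, then $f\le g+\delta$ on $[z+R,\infty)$.
\end{lemma}

\begin{proof}
Let $2\eta=\min_{0\le p\le M}\,(G(p+\delta)-G(p))>0$ and $R=M/\eta$. Put $d=f-g$. Wherever $d\ge\delta$ we have $ad'\le\eta-(G(f)-G(g))\le-\eta$, and so $d'\le-\eta$ because $0<a\le1$. Suppose $d(x)>\delta$ for some $x\ge z+R$. Then $d$ grows at rate at least $\eta$ as we move left from $x$ to $z$. Hence $d(z)>\eta R=M$, which is impossible.
\end{proof}

For functions on the whole line, $z$ is arbitrary, so the conclusion holds everywhere. Letting $\delta\to0$ gives
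\begin{equation}\label{order}
\cL f\le\cL g\ \Longrightarrow\ f\le g\qquad\text{for bounded nonnegative }f,g\in C^1(\R).
\end{equation}

\emph{Existence and uniqueness.} Fix $\lambda\ge\beta$, and let $\xi_z$ solve
\begin{equation}\label{xi}
\cL\xi_z=\lambda,\qquad \xi_z(z)=0 .
\end{equation}
For this equation $0$ is an upward level, while $G_1^{-1}(\lambda)$ and $G_2^{-1}(\lambda)$ are downward levels. So $\xi_z$ exists on all of $\R$, with values in $[G_1^{-1}(\lambda),0]$ to the left of $z$ and in $[0,G_2^{-1}(\lambda)]$ to the right.

By reflection it suffices to prove (a) for $i=2$. Lemma \ref{forget} gives $|\xi_z-\xi_{z'}|\le\delta$ on $[z+R,\infty)$ whenever $z'\le z$. Thus $\xi_z$ converges locally uniformly as $z\to-\infty$ to a function $f_2^\lambda:\R\to[0,G_2^{-1}(\lambda)]$. The integral form of the ODE shows that $\cL f_2^\lambda=\lambda$. Uniqueness follows from \eqref{order}, and $f_2^\lambda(x,\omega)=f_2^\lambda(0,\tau_x\omega)$ follows from uniqueness. Measurability is inherited from $\xi_z$, which is the limit of the Picard iterates for \eqref{xi} with $G$ replaced by the Lipschitz function $\min\{G,\lambda\}$.

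\emph{Bounds.} The constant $p=G_2^{-1}(\lambda-\beta)$ has $\cL p\le\lambda$, so $f_2^\lambda\ge p$ by \eqref{order}. If $\theta_2(\lambda)$ were an endpoint of $[p,G_2^{-1}(\lambda)]$, then $f_2^\lambda$, and hence $V$, would almost surely be constant in $x$, contrary to (A2). This proves the displayed bounds in (a). In particular $\theta_2$ is unbounded.

\emph{Dependence on $\lambda$.} Let $\beta\le\lambda<\mu\le\Lambda$ and $M=G_2^{-1}(\Lambda)$. Given $\delta>0$, Lemma \ref{forget} yields $|f_2^\mu-f_2^\lambda|\le\delta$ once $\mu-\lambda\le\eta$. So $\theta_2$ is continuous. Next, let $K\ge\Lambda$ be a Lipschitz constant for $G$ on $[0,M+1]$, and put $s=(\mu-\lambda)/K\le1$. Then $\cL(f_2^\lambda+s)\le\lambda+Ks=\cL f_2^\mu$, so \eqref{order} gives
\[
\theta_2(\mu)-\theta_2(\lambda)\ge(\mu-\lambda)/K .
\]
Hence $\theta_2$ is strictly increasing and its inverse is locally Lipschitz. \qed

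\section{The barriers}\label{s:barriers}

Say that a bounded measurable $b:\R\to\R$ \emph{has mean} $m$ if $x^{-1}\int_0^xb\to m$ as $x\to\pm\infty$.

An \emph{$n$-hill} is a compact interval $I$ with $V\ge1-1/n$ on $I$ and $\int_Idx/a>n$. For integers $n,R\ge2$, let $\chi_{n,R}(x)$ be $1$ if $[x-R,x]$ contains an $n$-hill, and $0$ otherwise. This function is stationary. (It is measurable because every $n$-hill contains one with rational endpoints.) By (A3),
\begin{equation}\label{hills}
\E\chi_{n,R}(0)=\mathbb P\bigl([-R/2,R/2]\text{ contains an $n$-hill}\bigr)\to1\qquad\text{as }R\to\infty .
\end{equation}
Let $\Omega_0$ be the event that every $\chi_{n,R}$, and every $f_i^\lambda$ with rational $\lambda\ge\beta$, has mean equal to its expectation. By Birkhoff's theorem, $\mathbb P(\Omega_0)=1$. From now on $\omega\in\Omega_0$ is fixed and the argument is deterministic.

\begin{lemma}\label{average}
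Let $b$ be bounded with mean $2c>0$, and let $B,R\ge0$. For each $\delta>0$ there is $C_\delta$ with the following property. If $z\in\R$ and $k$ is continuous, with $k\ge-B$ on $[z,\infty)$ and $k\ge b$ on $[z+R,\infty)$, then
\[
\int_z^xk\ge c(x-z)-\delta|z|-C_\delta\qquad\text{for all }x\ge z .
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le2c$. Choose $C$ with $|\int_0^xb-2cx|\le\frac\delta2|x|+C$ for all $x$, and put $D=R(B+\|b\|_\infty)$. Then
\[
\int_z^xk\ge\int_z^xb-D\ge2c(x-z)-\tfrac\delta2(|x|+|z|)-2C-D .
\]
Now use $|x|\le|z|+(x-z)$.
\end{proof}

\begin{proposition}\label{barriers}
Let $\theta\in\R$, let $\lambda\ne\Hb(\theta)$ be rational, and let $\sigma=\pm1$ be the sign of $\lambda-\Hb(\theta)$. There are $c>0$ and functions $g_z\in C^1(\R)$, $z\in\R$, such that $\sigma(\lambda-\cL g_z)\ge0$ and, for every $\delta>0$,
\begin{equation}\label{wedge}
\sigma\int_z^x(g_z-\theta)\ge c|x-z|-\delta|z|-C_\delta\qquad(x,z\in\R),
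\end{equation}
with $C_\delta$ independent of $x$ and $z$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{wedge} separately for $x\ge z$ and $x\le z$, possibly with different constants.

\emph{Upper barrier: $\lambda>\Hb(\theta)$.} Here $\lambda>\beta$ and $\theta_1(\lambda)<\theta<\theta_2(\lambda)$. Take $g_z=\xi_z$ from \eqref{xi}, and fix $0<\gamma<\theta_2(\lambda)-\theta$. We have $g_z\ge0$ on $[z,\infty)$. By Lemma \ref{forget}, $g_z\ge f_2^\lambda-\gamma$ on $[z+R,\infty)$, with $R$ independent of $z$. Lemma \ref{average}, with $k=g_z-\theta$ and $b=f_2^\lambda-\gamma-\theta$, gives \eqref{wedge} for $x\ge z$. The reflected argument, using $f_1^\lambda$, gives it for $x\le z$.

\emph{Lower barrier: $\lambda<\Hb(\theta)$.} If $\lambda\ge\beta$, then $\theta>\theta_2(\lambda)$ or $\theta<\theta_1(\lambda)$, and by reflection we may assume the former. Fix $N>\max\{\lambda,G(\theta)\}$ and put $p_i=G_i^{-1}(N)$, so that $p_1<\theta<p_2$. Let $g_z$ solve
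\begin{equation}\label{truncated}
ag_z'+\min\{G(g_z),N\}+\beta V=\lambda,\qquad g_z(z)=p_2 .
\end{equation}
Since $\min\{G,N\}$ is bounded and Lipschitz, $g_z$ exists on all of $\R$. Clearly $\cL g_z\ge\lambda$.

Both $p_1$ and $p_2$ are downward levels for \eqref{truncated}. So $g_z\ge p_2>\theta$ to the left of $z$, which gives \eqref{wedge} for $x\le z$. To the right of $z$ we have $g_z\le p_2$. It remains to find a bounded function $q$ with mean less than $\theta$ and a number $R$, both independent of $z$, such that
\begin{equation}\label{majorant}
g_z\le q\quad\text{on }[z+R,\infty).
\end{equation}
Indeed, Lemma \ref{average} with $k=\theta-g_z$ and $b=\theta-q$ then gives \eqref{wedge} for $x\ge z$.

If $\lambda\ge\beta$, then $0$ is an upward level. So on $[z,\infty)$ we have $0\le g_z\le p_2$, and therefore $\cL g_z=\lambda$. Lemma \ref{forget} gives \eqref{majorant} with $q=f_2^\lambda+\gamma$, where $0<\gamma<\theta-\theta_2(\lambda)$.

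If $\lambda<\beta$, choose $n\ge2$ with $n(\beta-\lambda)\ge\beta+p_2-p_1$. On an $n$-hill,
\[
ag_z'\le\lambda-\beta+\beta/n\le-(p_2-p_1)/n ,
\]
so $g_z$ drops by more than $p_2-p_1$ across it. After any $n$-hill in $[z,\infty)$, therefore, $g_z$ is at most $p_1$ and stays so. This proves \eqref{majorant} with $q=p_2-(p_2-p_1)\chi_{n,R}$, for any integer $R\ge2$. By \eqref{hills}, the mean of $q$ is less than $\theta$ when $R$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{s:proof}

We need only the maximum principle against a $C^2$ function. The \emph{parabolic boundary} of a rectangle $Q=[t_1,t_2]\times[x_1,x_2]$ consists of the sides $t=t_1$, $x=x_1$ and $x=x_2$.

\begin{lemma}\label{max}
Let $u$ solve \eqref{HJ}, let $\sigma=\pm1$, and let $w\in C^2(\R^2)$ satisfy
\[
\sigma\bigl(w_t-\eps a(x/\eps)w_{xx}-G(w_x)-\beta V(x/\eps)\bigr)\ge0 .
\]
On each rectangle $Q\subset[0,\infty)\times\R$, the maximum of $\sigma(u-w)$ is attained on the parabolic boundary. Consequently, if $\sigma(u-w)\to-\infty$ as $|x|\to\infty$, uniformly for bounded $t$, then $\sigma(u-w)$ is at most its supremum at $t=0$.
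\end{lemma}

\begin{proof}
If the first claim fails, then for small $\gamma>0$ the function $\sigma(u-w)-\gamma/(t_2-t)$ has a local maximum in the interior of $Q$. Test $u$ there with $w+\sigma\gamma/(t_2-t)$. This shows that the displayed expression is at most $-\gamma/(t_2-t)^2<0$, a contradiction. For the second claim, take $Q=[0,T]\times[-L,L]$ with $L$ large.
\end{proof}

If $u^\eps$ solves \eqref{HJ}, then $u(t,x)=\eps^{-1}u^\eps(\eps t,\eps x)$ solves it with $\eps=1$. So it suffices to prove \eqref{goal} for $\eps=1$, with $C$ independent of the solution $u$.

Take $\lambda,\sigma,g_z$ as in Proposition \ref{barriers}. Fix $z\in\R$ and put
\[
w(t,x)=\theta x+\lambda t+\int_z^x(g_z-\theta).
\]
Then $w_t=\lambda$ and $w_x=g_z$, so $w$ satisfies the differential inequality of Lemma \ref{max}. By uniform continuity, $u(t,x)-\theta x$ is bounded on each strip $[0,T]\times\R$. Hence \eqref{wedge} shows that $\sigma(u-w)\to-\infty$ as $|x|\to\infty$, uniformly for bounded $t$, and that $\sigma(u-w)\le\delta|z|+C_\delta$ at $t=0$. Apply Lemma \ref{max} and evaluate at $x=z$:
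\[
\sigma\bigl(u(t,z)-\theta z-\lambda t\bigr)\le\delta|z|+C_\delta\qquad(t\ge0,\ z\in\R).
\]
Using this for one rational $\lambda$ in $(\Hb(\theta),\Hb(\theta)+\delta)$ and one in $(\Hb(\theta)-\delta,\Hb(\theta))$ gives \eqref{goal}.

For the uniqueness assertion, note that the proof of Lemma \ref{max} also applies to $\bar u_t=\Hb(\bar u_x)$. Let $K$ be a Lipschitz constant for $\Hb$ on $[\theta-1,\theta+1]$. Compare any solution having datum $\theta x$ with $\theta x+t\Hb(\theta)\pm\kappa(Kt+\sqrt{1+x^2})$, and let $\kappa\downarrow0$. This completes the proof of Theorem \ref{main}. \qed

\section{General initial data: proof of Theorem \ref{general}}\label{s:general}

In \cite{Y} this extension is obtained by citing \cite[Theorem 3.1]{DK17}. The same barriers give it directly. We use one standard fact about the first-order limit equation; see \cite[Proposition 2.4 and Theorem 2.5]{DK17}.

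\begin{quote}
Let $\Hb$ be continuous and coercive, and let $u_0$ be uniformly continuous. Then $\bar u_t=\Hb(\bar u_x)$ has a unique uniformly continuous viscosity solution $\bar u$ with datum $u_0$. Let $v_1$ be an upper semicontinuous subsolution and $v_2$ a lower semicontinuous supersolution. If for each $\gamma>0$ there is $K$ with $|v_j(t,x)-u_0(x)|\le\gamma+Kt$ on $[0,\infty)\times\R$ for $j=1,2$, then $v_1\le\bar u\le v_2$.
\end{quote}

\emph{The initial condition.} Let $\eps\le1$ and $\gamma>0$. Mollify $u_0$ to get a smooth $\psi$ with $|\psi-u_0|\le\gamma$ and with $\psi',\psi''$ bounded. For some $K$ independent of $\eps$ and of $\kappa\in(0,1)$, Lemma \ref{max} applies to $w=\psi+\sigma(Kt+\kappa\sqrt{1+x^2})$. Letting $\kappa\downarrow0$ gives $|u^\eps(t,x)-u_0(x)|\le2\gamma+Kt$. The same bound holds for the half-relaxed limits
\[
u^*(t,x)=\limsup_{\eps\to0,\ (s,y)\to(t,x)}u^\eps(s,y),\qquad
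u_*(t,x)=\liminf_{\eps\to0,\ (s,y)\to(t,x)}u^\eps(s,y).
\]
It remains to show that $u^*$ is a subsolution and $u_*$ a supersolution of the limit equation. Then $u^*\le\bar u\le u_*$, which is locally uniform convergence.

\emph{The equation.} Let $(U,\sigma)$ be $(u^*,1)$ or $(u_*,-1)$. Suppose $\varphi$ is $C^2$ and $\sigma(U-\varphi)$ has a local maximum, equal to $0$, at $(t_0,x_0)$ with $t_0>0$. Put $\mu=\varphi_t(t_0,x_0)$ and $\theta=\varphi_x(t_0,x_0)$. We must show that $\sigma(\mu-\Hb(\theta))\le0$.

Suppose not. Choose a rational $\lambda$ strictly between $\Hb(\theta)$ and $\mu$, and take $c,g_z$ from Proposition \ref{barriers}. Along a sequence $\eps\to0$, choose $(t_\eps,x_\eps)\to(t_0,x_0)$ with $u^\eps(t_\eps,x_\eps)\to U(t_0,x_0)$. The function
\[
w^\eps(t,x)=\varphi(t_0,x_0)+\lambda(t-t_\eps)+\eps\int_{x_\eps/\eps}^{x/\eps}g_{x_\eps/\eps}
\]
satisfies the differential inequality of Lemma \ref{max}.

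Fix a small $r\in(0,t_0)$. Uniformly for $(s,y)\in[-r,0]\times[-r,r]$, as $\eps\to0$,
\begin{align*}
\sigma u^\eps(t_\eps+s,x_\eps+y)&\le\sigma\bigl(\varphi(t_0,x_0)+\mu s+\theta y\bigr)+Ar^2+o(1),\\
\sigma w^\eps(t_\eps+s,x_\eps+y)&\ge\sigma\bigl(\varphi(t_0,x_0)+\lambda s+\theta y\bigr)+c|y|-o(1).
\end{align*}
The first line follows from the definition of $U$, compactness and Taylor's formula, with $A$ depending only on $\varphi$. The second follows from \eqref{wedge}, since the error is at most $\delta|x_\eps|+\eps C_\delta$ for every $\delta>0$. Subtracting,
\[
\sigma(u^\eps-w^\eps)(t_\eps+s,x_\eps+y)\le-|\mu-\lambda|\,|s|-c|y|+Ar^2+o(1).
\]
On the parabolic boundary, $|s|=r$ or $|y|=r$. If $Ar<\min\{|\mu-\lambda|,c\}$, the right side is therefore below a fixed negative number there for small $\eps$. But at $(s,y)=(0,0)$ the left side tends to $0$. This contradicts Lemma \ref{max}. \qed

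\end{document}
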